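# A short pathwise proof of the Krüger–Stannat stability theorem for stochastic neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krüger and Stannat proved that a neural field front driven by small additive noise is, with high probability, a shifted front plus an Ornstein–Uhlenbeck-type fluctuation plus a remainder of lower order. We prove their theorem, with the same hypotheses, stopping time and constant, from Gronwall's inequality and one differential inequality. The key point is that the full nonlinear fluctuation is bounded directly by the noise path, uniformly in the noise strength and the phase. The proof needs no evolution family, stochastic convolution, moment estimate or bootstrap. The same differential inequality gives their companion theorem in a few lines, with the constant $3/2$ improved to $1/2$.

## 1. Setting and results

We work in the setting of [KS14, Section 4]; theorem numbers refer to the arXiv version. Let $H=L^2(\mathbb R)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $w$ be a bounded probability density, let $F\in C^2(\mathbb R)$ have bounded first and second derivatives, and put
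$$N(u)=-u+w*F(u).$$
Let $U$ be a travelling front with speed $c$:
$$-cU'=N(U),\qquad U(-\infty)=0,\qquad U(+\infty)=1,\qquad U'\in H.$$
Write $U_a=U(\cdot-a)$ and $U_a'=U'(\cdot-a)$. The spectral gap assumption of [KS14] is that, for some $\kappa,C_*>0$,
$$\langle h,-h+w*(F'(U_a)h)\rangle\le-\kappa\|h\|^2+C_*\langle U_a',h\rangle^2\qquad(h\in H).\tag{G}$$
By translation, this holds for every $a$ if it holds for one.

Fix $m>C_*$, a time $T>0$, and an $H$-valued $Q$-Wiener process $W$ with continuous paths. For $\varepsilon>0$, the field $u$ and its phase $\theta$ solve
$$u_t=U+\int_0^tN(u_s)\,ds+\sqrt\varepsilon\,W_t,\tag{1}$$
$$\dot\theta_t=c-m\langle U'_{\theta_t},u_t-U_{\theta_t}\rangle,\qquad\theta_0=0.\tag{2}$$
The linearised operator is
$$A_th=-h+w*(F'(U_{\theta_t})h)-m\langle U'_{\theta_t},h\rangle U'_{\theta_t}.$$
Since $m>C_*$, assumption (G) gives
$$\langle h,A_th\rangle\le-\kappa\|h\|^2.\tag{3}$$
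The rescaled fluctuation $X$, its linear approximation $Z$ and the remainder $y$ are defined by
$$X_t=\frac{u_t-U_{\theta_t}}{\sqrt\varepsilon},\qquad Z_t=W_t+\int_0^tA_sZ_s\,ds,\qquad y_t=X_t-Z_t.\tag{4}$$
Thus $u_t=U_{\theta_t}+\sqrt\varepsilon\,Z_t+\sqrt\varepsilon\,y_t$. All of $u,\theta,A,X,Z,y$ are random and depend on $\varepsilon$.

Our estimates hold for any solutions with $u-U$ and $Z$ continuous in $H$ and $\theta\in C^1$. For completeness, the appendix constructs these solutions under the hypotheses of [KS14].

Define
$$K=\tfrac12\|F''\|_\infty\|w\|,\qquad L=1+\|F'\|_\infty+m\|U'\|^2,$$
$$M=\max_{t\le T}\|W_t\|,\qquad\Gamma=Te^{2LT}M^2.$$
The random variable $\Gamma$ is finite and **does not depend on $\varepsilon$**. By Cauchy–Schwarz,
$$\sup_{a,b}\int w(x-a)w(x-b)\,dx=\|w\|^2,$$
so $K$ is exactly the constant called $c$ in [KS14, Section 4]. Their $\hat u$, $ct+C(t)$, $\tilde v^\varepsilon$ and $\kappa_*$ are our $U$, $\theta_t$, $X$ and $\kappa$.

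**Theorem 1.** *Let $q>0$ and*
$$\tau=\inf\Big\{t\in[0,T]:\int_0^t\|X_s\|^2\,ds>\varepsilon^{-q}\Big\}\wedge T.$$
*For every noise path and every $\varepsilon>0$:*

**(a)** $\displaystyle\sup_{t\le\tau}\|y_t\|\le K\varepsilon^{1/2-q}$.

**(b)** *$\tau=T$ whenever $\Gamma\le\varepsilon^{-q}$. In particular, $\lim_{\varepsilon\to0}P[\tau=T]=1$.*

**(c)** $\displaystyle\sup_{t\le T}\|y_t\|\le K\Gamma\sqrt\varepsilon$.

For $q\in(0,\frac12)$, part (a) and the limit in (b) are the main theorem of Krüger and Stannat [KS14, Theorem 4.3]. Their other main result, Theorem 4.2, is the second assertion of the next theorem with $\frac32$ in place of $\frac12$.

**Theorem 2.** *Let $z=\max_{t\le T}\|Z_t\|$ and $\delta=K\sqrt\varepsilon/\kappa$. On every path with $4\delta z<1$,*
$$\sup_{t\le T}\|y_t\|\le4\delta z^2.$$
*Moreover, the event $\Omega_\varepsilon=\{\delta z^2<\frac18\}$ has probability tending to $1$ as $\varepsilon\to0$, and if $\delta<\frac14$ then $\sup_{t\le T}\|y_t\|^2\le\frac12z^2$ on $\Omega_\varepsilon$.*

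## 2. Earlier proofs and what is new

**The original proof.** Most of the work in [KS14] goes into showing $P[\tau=T]\to1$. There $X=Z+y$ is controlled by estimating its two parts, in four stages:

1. Construct and estimate the random evolution family generated by $A_t$.
2. Represent $Z$ by the pathwise mild formula of Pronk and Veraar [PV14], and bound it by a Hölder norm of $W$.
3. Bound $y$ in terms of $Z$ on $\Omega_\varepsilon$ by explicitly solving a Riccati comparison equation.
4. Apply Markov's inequality conditionally on $\Omega_\varepsilon$.

**Later work.** The simplest alternative I know in the literature is the argument of Lang [La16, Section 3]. It concerns a related expansion in a weighted space, with coefficients independent of $\varepsilon$. She bounds the remainder up to a stopping time using an evolution family. She then observes that an early exit forces the linear terms to be large, and excludes this using their second moments and Markov's inequality. Adapted to the present setting, this removes the Riccati equation and the conditioning. It still needs an estimate of $Z$ and a bootstrap at the exit time.

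This line of work was extended to reaction–diffusion equations in [KS17, EGK22]. Other phase definitions and longer time scales are treated in [IM16, HH20].

**What is new.** We bound $X$ first, without splitting it. The map $N$ is globally Lipschitz, and the phase feedback is linear in $X$ with operator norm $m\|U'\|^2$ at every phase. The drift of $X$ therefore has norm at most $L\|X\|$, whatever $\varepsilon$ and $\theta$ are. One application of Gronwall's inequality then replaces all four stages above, and also the bootstrap. In particular, the proof of (b) uses neither $Z$, nor $y$, nor the spectral gap.

We also obtain (c) for all $\varepsilon$, with no exceptional event and no loss $\varepsilon^{-q}$, and the sharper bound in Theorem 2. Part (c) gives a rate for the almost sure convergence described at the start of [KS14, Section 4].

The tools are classical. Pathwise Gronwall estimates for small additive noise appear in [FW, Chapter 2]. The Lipschitz property of $N$ is used in [KS14, La16] to construct solutions. Estimate (7) below is [KS14, Lemma 4.1], and (8) is the differential form of their Duhamel estimate. Both are proved here.

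## 3. Proof of Theorem 1

Fix a noise path and $\varepsilon>0$. We use Young's convolution inequality in the two forms
$$\|w*g\|\le\|g\|,\qquad\|w*g\|\le\|w\|\,\|g\|_{L^1}.$$

**The equation for $X$.** Since $U_a-U=-\int_0^aU_r'\,dr$ and translation is continuous in $H$, the map $a\mapsto U_a-U$ is $C^1$ into $H$. By (2) and the front equation,
$$\frac d{dt}U_\theta=-\dot\theta\,U'_\theta=N(U_\theta)+m\sqrt\varepsilon\,\langle U'_\theta,X\rangle U'_\theta.$$
Integrating and subtracting from (1) gives
$$X_t=W_t+\int_0^tb_s\,ds,\qquad b=\frac{N(U_\theta+\sqrt\varepsilon X)-N(U_\theta)}{\sqrt\varepsilon}-m\langle U'_\theta,X\rangle U'_\theta.\tag{5}$$

**The bound on $X$.** The mean value theorem and the first Young inequality give $\|b\|\le L\|X\|$. Hence $\|X_t\|\le M+L\int_0^t\|X_s\|\,ds$, and Gronwall's inequality yields
$$\|X_t\|\le e^{Lt}M,\qquad\text{so}\qquad\int_0^T\|X_s\|^2\,ds\le\Gamma.\tag{6}$$
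Thus $\tau=T$ whenever $\Gamma\le\varepsilon^{-q}$. Since $\Gamma$ is finite and does not depend on $\varepsilon$,
$$P[\tau=T]\ge P[\Gamma\le\varepsilon^{-q}]\longrightarrow1.$$
This proves (b).

**The bound on $y$.** By Taylor's theorem and the second Young inequality,
$$\|b-AX\|=\varepsilon^{-1/2}\big\|w*\big[F(U_\theta+\sqrt\varepsilon X)-F(U_\theta)-\sqrt\varepsilon F'(U_\theta)X\big]\big\|\le K\sqrt\varepsilon\,\|X\|^2.\tag{7}$$
By (4) and (5), the noise cancels in $y=X-Z$. So $y$ is $C^1$, with $y_0=0$ and $\dot y=Ay+(b-AX)$. Wherever $y\ne0$, (3) and (7) give
$$\frac d{dt}\|y\|=\frac{\langle y,\dot y\rangle}{\|y\|}\le-\kappa\|y\|+K\sqrt\varepsilon\,\|X\|^2.\tag{8}$$
Drop the term $-\kappa\|y\|$ and integrate from the last zero of $y$ in $[0,t]$. This gives
$$\|y_t\|\le K\sqrt\varepsilon\int_0^t\|X_s\|^2\,ds.\tag{9}$$
For $t\le\tau$ the integral is at most $\varepsilon^{-q}$, which proves (a). For $t\le T$ it is at most $\Gamma$, which proves (c). ∎

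## 4. Proof of Theorem 2

Suppose $4\delta z<1$. If $z=0$, then $W=0$ by (4), so $X=0$ by (6), and $y=0$.

Otherwise take any $\rho$ with $4\delta z^2<\rho<z$. If $\|y\|$ reached $\rho$, its derivative at the first such time would be nonnegative. But at that time $\|X\|\le z+\rho\le2z$, so (8) gives
$$\frac d{dt}\|y\|\le\kappa(-\rho+4\delta z^2)<0.$$
Hence $\|y\|<\rho$ on $[0,T]$. Letting $\rho\downarrow4\delta z^2$ proves the first assertion.

If $\delta<\frac14$ and $\delta z^2<\frac18$, then $(4\delta z)^2<\frac12$. The first assertion applies and gives
$$\sup_{t\le T}\|y_t\|^2\le(4\delta z)^2z^2\le\tfrac12z^2.$$
Finally, $\|A_th\|\le L\|h\|$, so Gronwall's inequality in (4) gives $z\le e^{LT}M$. Therefore $P[\Omega_\varepsilon]\ge P[\delta e^{2LT}M^2<\frac18]\to1$. ∎

## 5. Complements

The proofs above are complete and do not use this section.

**Other noises.** Theorems 1 and 2 used only that $W$ has continuous paths in $H$ and starts at $0$. They hold for every such process, with no assumption on its moments or its law.

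**Without the gap.** Theorem 1 used (3) only with $\kappa=0$. If (G) is dropped altogether and $m>0$ is arbitrary, then (6) and (b) are unchanged. In place of (9) we have
$$\|y_t\|\le L\int_0^t\|y_s\|\,ds+K\sqrt\varepsilon\int_0^t\|X_s\|^2\,ds.$$
By Gronwall's inequality, (a) and (c) then hold with $Ke^{LT}$ in place of $K$.

**Growing time horizons.** The theorem of [KS14] concerns a fixed $T$, so the factor $e^{2LT}$ in $\Gamma$ is harmless. If the dependence on $T$ matters, (8) can be combined with Lang's exit-time idea.

**Proposition 3.** *Under the assumptions of Section 1, if $2K^2\varepsilon^{1-q}\le\kappa$, then for every $T>0$*
$$P[\tau<T]\le\frac{2\operatorname{tr}Q}{\kappa}\,T\varepsilon^q.$$
*Thus, for $0<q<1$, the limit $P[\tau=T]\to1$ persists for $T=o(\varepsilon^{-q})$.*

*Proof.* Put $f=K\sqrt\varepsilon\,\|X\|^2$. By (8) and (9),
$$\tfrac12\tfrac d{dt}\|y_t\|^2+\kappa\|y_t\|^2\le f_t\int_0^tf_s\,ds,$$
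and this also holds where $y_t=0$. Integrating gives
$$\kappa\int_0^\tau\|y_t\|^2dt\le\tfrac12\Big(\int_0^\tau f_t\,dt\Big)^2\le\tfrac12K^2\varepsilon^{1-2q}\le\tfrac\kappa4\varepsilon^{-q}.$$
On $\{\tau<T\}$ we have $\int_0^\tau\|X_t\|^2dt=\varepsilon^{-q}$. The triangle inequality in $L^2(0,\tau;H)$ then forces $\int_0^T\|Z_t\|^2dt\ge\frac14\varepsilon^{-q}$.

The process $Z$ is adapted (see the appendix), and Itô's formula reads
$$d\|Z\|^2=(2\langle Z,AZ\rangle+\operatorname{tr}Q)\,dt+2\langle Z,dW\rangle.$$
The stochastic integral has mean zero, since $z\le e^{LT}M$ and $EM^2<\infty$. By (3), $2\kappa\,E\int_0^T\|Z_t\|^2dt\le T\operatorname{tr}Q$. Markov's inequality finishes the proof. ∎

## Appendix. The processes are well defined

This is the routine construction of [KS14, Section 3], included so that no lemma of that paper is assumed.

**Regularity of the front.** As in [KS14], the front has $U'\in L^1$, which is automatic for a monotone front. Their Assumption 3.2, needed only when $c=0$, requires $\int(w')^2/w<\infty$. We read $w'$ as the weak derivative, so $w'\in L^1$ by Cauchy–Schwarz. We check that $U',U''\in H$.

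- If $c\ne0$, then $U'=-N(U)/c$ is bounded and integrable, so $U'\in H$. Differentiating gives $cU''=U'-w*(F'(U)U')\in H$.
- If $c=0$, then $U'=w*(F'(U)U')\in H$ by the second Young inequality. Hence $U''=w'*(F'(U)U')\in H$. The same argument covers kernels with jumps, provided the distributional derivative of $w$ is a finite measure.

Consequently
$$\|U_a-U_b\|\le\|U'\|\,|a-b|,\qquad\|U'_a-U'_b\|\le\|U''\|\,|a-b|.$$

**Existence and uniqueness.** We use Picard's theorem in the following form. Let $E$ be a Banach space and $g\in C([0,T];E)$. Let $G:[0,T]\times E\to E$ be continuous, and Lipschitz in its second variable uniformly in $t$. Then
$$x_t=g_t+\int_0^tG(s,x_s)\,ds$$
has a unique continuous solution, which is the uniform limit of the Picard iterates.

Apply this three times, for each noise path and each $\varepsilon$.

1. For $v=u-U$, take $g=\sqrt\varepsilon\,W$ and $G(t,v)=N(U+v)$. This is a Lipschitz map from $H$ to $H$, because $N(U)=-cU'\in H$ and $F'$ is bounded.

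2. For $\theta$, take $g=0$ and
$$G(t,a)=c-m\langle U_a',v_t\rangle-m\langle U',U_{-a}-U\rangle.$$
This is the right side of (2), after a translation in the last inner product. It is continuous, and Lipschitz in $a$ with constant $m\big(\|U''\|\max_{t\le T}\|v_t\|+\|U'\|^2\big)$.

3. For $Z$, take $g=W$ and $G(t,h)=A_th$. Here $\|A_th\|\le L\|h\|$, and $t\mapsto A_th$ is continuous by dominated convergence and the continuity of translation.

In each case the Picard iterates are adapted, so their limit is adapted. In particular $X$ is adapted, and $\{\tau=T\}=\{\int_0^T\|X_s\|^2ds\le\varepsilon^{-q}\}$ is measurable.

## References

[EGK22] K. Eichinger, M. V. Gnann and C. Kuehn, *Multiscale analysis for traveling-pulse solutions to the stochastic FitzHugh–Nagumo equations*, Ann. Appl. Probab. 32 (2022). arXiv:2002.07234.

[FW] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Grundlehren der mathematischen Wissenschaften 260, Springer, 2012.

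[HH20] C. H. S. Hamster and H. J. Hupkes, *Stability of travelling waves on exponentially long timescales in stochastic reaction-diffusion equations*, 2020. arXiv:2003.02044.

[IM16] J. Inglis and J. MacLaurin, *A general framework for stochastic traveling waves and patterns, with application to neural field equations*, SIAM J. Appl. Dyn. Syst. 15 (2016), 195–234. arXiv:1506.08644.

[KS14] J. Krüger and W. Stannat, *Front propagation in stochastic neural fields: a rigorous mathematical framework*, SIAM J. Appl. Dyn. Syst. 13 (2014). arXiv:1406.2675.

[KS17] J. Krüger and W. Stannat, *A multiscale-analysis of stochastic bistable reaction-diffusion equations*, Nonlinear Anal. 162 (2017), 197–223. arXiv:1701.01688.

[La16] E. Lang, *A multiscale analysis of traveling waves in stochastic neural fields*, SIAM J. Appl. Dyn. Syst. 15 (2016). arXiv:1508.00919.

[PV14] M. Pronk and M. Veraar, *A new approach to stochastic evolution equations with adapted drift*, J. Differential Equations 256 (2014).
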